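\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Weak magnetic fields and the loss of phase coherence in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the two-dimensional $XY$ model with $f$ flux quanta per plaquette indicate that phase coherence is lost at a temperature proportional to $f$, where the vortex lattice comes loose from the numerical grid. We prove the corresponding upper bound, up to a logarithm, for the Villain form of the model: $T_c(f)\le Cf\log(1/f)$. For $Cf\log(1/f)\le T\le 1/(C\log(1/f))$, phase correlations decay at least as fast as a power of the distance with exponent $c\min(T/f,1/T)$, and the helicity modulus is exponentially small in that exponent. The bounds hold for rational and irrational $f$ and for all boundary conditions. In particular the transition temperature is discontinuous at zero field. The proof constructs an approximate continuous translation of the vortices out of exact lattice hops, and assumes nothing about their arrangement.
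\end{abstract}

\maketitle

\section{Introduction}

A lattice simulation of a superconducting film contains two lattices: the Abrikosov lattice of vortices, which belongs to the physics, and the grid, which belongs to the computer. To interpret the pictures one has to know when the grid has ceased to matter. Burgess, Haugerud and Strandlie \cite{BHS} meet this question when they apply their visualization framework to the $XY$ model in a magnetic field. At $f=1/30$ flux quanta per plaquette they observe a vortex lattice held in place by the grid. They regard this pinned phase as an artifact, and appeal to numerical evidence that it gives way to a floating solid at smaller $f$.

The expected behaviour has a long history. Teitel and Jayaprakash \cite{TJ} argued that the superconducting transition temperature $T_c(f)$ is a discontinuous function of the flux, which tends to zero along $f=1/q$. Franz and Teitel \cite{FT} found $T_c\propto f$ in simulations of the lattice Coulomb gas, which is the vortex part of the Villain form of the model \cite{Villain}. Hattel and Wheatley \cite{HW} obtained the same law in the harmonic approximation and found consistent results in simulations of the cosine model. The mechanism was proposed by Moore \cite{Moore}: slow shear of an unpinned vortex lattice costs little energy but changes the phase by a large amount.

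Rigorous work has mostly concerned other regimes. In zero field Fr\"ohlich and Spencer \cite{FS} established the Kosterlitz--Thouless phase \cite{KT}; for recent results on the Villain model see \cite{GS,PW,DL}. The argument of McBryan and Spencer \cite{MS} works in any field, but gives a decay exponent of only about $T/2\pi$, as in a superconductor. For the continuum one-component plasma, translation invariance \cite{Leble} and a high-temperature fluid phase \cite{BL} are known, but there is no grid in that problem. We know of no earlier theorem which prevents the superconducting phase of the lattice model from occupying a fixed interval of temperatures as $f\to0$.

In this article we prove that, for the Villain interaction, this phase ends at or below $Cf\log(1/f)$. We first state the result, then translate the model into the language of charges and local moves. From these moves we build an approximate flow of the vortices, and apply it to the phase correlations and to the helicity modulus.

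Several ingredients are borrowed. Deducing decay from an integration by parts goes back to Mermin and to Aizenman and Simon \cite{Ward}. Transport of charges and the associated commutator estimate are standard for continuum Coulomb gases \cite{transport}, as is the use of subharmonicity to keep charges apart \cite{Thoma}. Local updates of a charge together with its field appear in \cite{MR}. The new step is to carry out the transport on a grid, where there is no continuous translation symmetry, with an error that remains small at arbitrarily large scales.

\section{The Villain model in a magnetic field}

We label the plaquettes of the square lattice by their centres $x\in\Z^2$, so that the angles $\theta_j$ sit at the points of $\Z^2+(\frac12,\frac12)$. The vector potential $A_{jj'}$ has counterclockwise sum $2\pi f$ around each plaquette. By periodicity and symmetry we may take $0<f\le\frac12$. Each oriented link carries a gauge invariant phase
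\[
\alpha_{jj'}=-\alpha_{j'j}\in\theta_{j'}-\theta_j-A_{jj'}+2\pi\Z .
\]
In a finite volume $\Lambda$, with the angles outside fixed arbitrarily, a configuration has weight
\begin{equation}
\exp\Big(-\frac\beta2\sum_{\rm links}\alpha^2\Big),\qquad \beta=1/T,
\end{equation}
with respect to Haar measure on the angles and counting measure on the allowed $\alpha$. Summing over $\alpha$ gives the usual Villain weight. The integer vorticity $n_x$ and the charge $q_x$ are defined by
\begin{equation}
\sum_{\Box_x}\alpha=2\pi q_x,\qquad q_x=n_x-f .
\end{equation}

We measure phase coherence in two ways. Let $\Lambda_R$ be the set of spins with $|j|_\infty\le R$, let $o=(\frac12,\frac12)$, and put
\[
M(R)=\sup|\av{e^{i\theta_o}}_{\Lambda_R}|,
\]
the supremum being over boundary conditions. By conditioning and gauge invariance, $M$ is non-increasing, and in every Gibbs state $|\av{e^{i(\theta_j-\theta_{j'})}}|\le M(R)$ whenever $|j-j'|_\infty\ge R+1$.

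Next take a nonzero smooth function $\varphi$ with compact support in $(-5,5)^2$, and put $\varphi_r(x)=\varphi(x/r)$. In any volume containing $\Lambda_{10r}$ define
\begin{equation}
\Upsilon_r(\varphi)=1-\frac{\beta\Var\big(2\pi\sum_x\varphi_r(x)n_x\big)}{\|\nabla\varphi_r\|^2}.
\end{equation}
This is the normalized second derivative of the free energy when $A$ is perturbed by the rotated lattice gradient of $\varphi_r$. It is therefore the helicity modulus at wavelength $r$, or equivalently the inverse dielectric function of the lattice Coulomb gas.

\begin{theorem}
There are absolute constants $c_0,C_0>0$ with the following property. Suppose that
\begin{equation}\label{window}
C_0\,f\log\frac1f\;\le\;T\;\le\;\frac1{C_0\log(1/f)},
\qquad\text{and put}\quad m=\Big\lfloor c_0\min\Big(\frac Tf,\frac1T\Big)\Big\rfloor .
\end{equation}
Then $m>200$, and:

(a) $M(R)\le C(f,T)\,R^{-m/100}$ for all $R\ge1$;

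(b) $\limsup_{r\to\infty}\Upsilon_r(\varphi)\le e^{-m/20}$ for every $\varphi$, uniformly in the volume and the boundary conditions.
\end{theorem}

Define $T_c(f)$ as the infimum of the temperatures at which the susceptibility $\sum_j|\av{e^{i(\theta_o-\theta_j)}}|$ is finite in every Gibbs state. For small $f$ the interval (\ref{window}) is not empty, and part (a) gives
\begin{equation}
T_c(f)\le C_0\,f\log(1/f).
\end{equation}
In zero field the correlations are bounded below by a power law whose exponent tends to zero with $T$ \cite{FS}. Hence $T_c(0)>0$, and $T_c$ is discontinuous at $f=0$.

\section{Abstraction}

\subsection{Charges and fields}

From now on, sites and edges are those of the lattice $\Z^2$ of plaquettes. For neighbours $x,x'$ let $E(x,x')$ be the value of $\alpha$ on their common side, oriented counterclockwise around $x$. The model becomes an electrostatic one:

\begin{center}
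\begin{tabular}{|c|c|c|}
\hline
Spin model & Symbol & Coulomb gas\\\hline\hline
gauge invariant phase & $E$ & electric field\\\hline
vorticity & $n$ & mobile charge\\\hline
magnetic flux & $-f$ & background charge\\\hline
plaquette constraint & $\dv E=2\pi q$ & Gauss's law\\\hline
\end{tabular}
\end{center}

Here $\dv$ is the total outflow, $\nabla$ is the lattice gradient, and $\Delta=\dv\nabla$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ product and norm, $\nabla^j$ for any $j$-fold difference, and $Q_y(t)=\{x:|x-y|_\infty\le t\}$.

Let $a$ be the potential kernel, normalized by $\Delta a=\delta_0$ and $a(0)=0$. We use the following standard facts \cite{LL}:
\[
a(1,0)=\tfrac14,\quad a(1,1)=\tfrac1\pi,\quad
a(x)=\tfrac1{2\pi}\log|x|+{\rm const}+O(|x|^{-2}),\quad
|\nabla^ja(x)|\le \frac{C_j}{(1+|x|)^{j}}\ \ (j\ge1).
\]
We also use Harnack's inequality, and the estimate $|\nabla u(y)|\le Ct^{-1}\max_{Q_y(t)}|u|$ for harmonic $u$ \cite{LL}. A component of $\nabla a$ equals $\pm\frac14$ on the edges at the origin, is harmonic elsewhere, and vanishes at infinity. By the strong maximum principle there is an $a_*<\frac14$ such that $|\nabla a|\le a_*$ on all edges not touching the origin.

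\subsection{Constants and scales}

The letter $C$ denotes absolute constants. Let $K$ be a large integer, and put
\[
\rho=Km,\qquad \lambda=C_1/K,\qquad N=\lceil f^{-1/2}\rceil,
\]
where $C_1$ is the absolute constant found in Lemma \ref{calm}. We choose $K$ large, then $c_0$ small, then $C_0$ large. Under (\ref{window}) this makes $f$, $m/\beta$ and $m^{-1}\log(1/f)$ as small as we please, and it ensures
\begin{equation}\label{scales}
m\le\beta\le1/f,\qquad 4\rho\le N,\qquad 32\pi^2\beta f\rho^2\le m .
\end{equation}
The symbol $\Theta$ stands for any factor bounded by $C(K)f^{-C}e^{C\lambda m}$. Only finitely many such factors occur, so the same choices make all of them at most $e^{m/80}$.

The integer $r$ is a macroscopic length. The symbols $O$ and $o$ refer to $r\to\infty$ with $f$, $T$ and any test function fixed. They are uniform in position, in the volume $\Lambda\supset\Lambda_{10r}$, and in the boundary conditions. Put $B=1+\max_{Q_0(9r)}|E|$. Given the angles, each $\alpha$ is a discrete Gaussian on a coset of $2\pi\Z$, with tails bounded uniformly in the coset. Hence
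\begin{equation}\label{B}
\av{B}=O(\log r),\qquad \Pr(B>\sqrt r)=o(1).
\end{equation}

\subsection{Local moves}

Let $\xi$ be an edge field supported in a box well inside $\Lambda$, with $\dv\xi\in2\pi\Z$. Read on the links of the spin lattice, $\xi$ is equal modulo $2\pi$ to the gradient of a function $\Psi$ which vanishes outside that box. The map $(\theta,E)\mapsto(\theta+\Psi,E+\xi)$ preserves the reference measure, so
\begin{equation}\label{shift}
\av{G(\theta+\Psi,E+\xi)}=\av{G\,e^{\beta(E,\xi)-\beta\|\xi\|^2/2}} .
\end{equation}

We shall move a charge together with its Coulomb field, cut off at distance $r$. Let $\chi$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]^2$ and to $0$ outside $(-1,1)^2$. Put
\[
g(x)=\chi(x/r)\,[a(x)-a(re_1)],\qquad k=\delta_0-\Delta g .
\]
The differences of $g$ obey the same bounds as those of $a$. Moreover $\sum|g|\le Cr^2$ and $|\nabla^jk|\le C_jr^{-2-j}$. Using $\curl^*\curl=-\Delta+\nabla\dv$, we define
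\begin{equation}\label{Pi}
\Pi J=J+\curl^*(g*\curl J)=\nabla g*\dv J+k*J .
\end{equation}
The operator $\Pi$ is self-adjoint, has range at most $r+2$, preserves divergences and fixes gradients. On divergence-free fields it is convolution with $k$, so $\|\Pi\|\le C$. Applying it twice gives
\begin{equation}\label{Pi2}
\Pi^2J=\nabla g*\dv J+L*J,\qquad |\nabla^jL|\le C_jr^{-2-j}.
\end{equation}
Here $L=k*\Pi$ has range at most $2r+4$, and the bound follows by placing all differences on $k$. In particular the kernel of $\Pi^2$ is bounded by $C(1+|x|)^{-2}$, and its gradient by $C(1+|x|)^{-3}$.

Our basic variable is
\[
F=\Pi E,\qquad \dv F=2\pi q .
\]
For an integer-valued flow $J$, let $\tau_J$ be the move with $\xi=-2\pi\Pi J$. It sends $n$ to $n-\dv J$ and $F$ to $F-2\pi\Pi^2J$. It multiplies the weight by $e^{h_J}$, where
\begin{equation}\label{h}
h_J=2\pi\beta(F,J)-2\pi^2\beta(J,\Pi^2J).
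\end{equation}
We have $\tau_J^{-1}=\tau_{-J}$ and $h_J=-h_{-J}\circ\tau_J$. Equation (\ref{shift}) becomes $\av{G\circ\tau_J}=\av{Ge^{h_{-J}}}$. Taking $G=1$ and using Markov's inequality, we obtain
\begin{equation}\label{markov}
\Pr(h_J>t)\le e^{-t}.
\end{equation}
If $J$ is a unit flow along a path of bounded length from $x$ to $z$, then (\ref{Pi2}) gives
\begin{equation}\label{path}
h_J=2\pi\beta\,[(F,J)-2\pi a(z-x)]+O(r^{-2}).
\end{equation}
Applied to a single edge $e$, the last two equations give $\Pr(|F(e)|>2+t)\le2e^{-t}$. Thus the local size $|F|_y=1+\max_{Q_y(2m+1)}|F|$ satisfies
\begin{equation}\label{moments}
\av{|F|_y^4}\le Cm^2 .
\end{equation}
Here and below, $y$ ranges over $Q_0(6r+m)$.

\section{Implementation of the vortex flow}

\subsection{The neighbourhood of a vortex}

Call a site $y$ \emph{calm} if $B\le\sqrt r$ and $h_J\le m$ for each of the following flows in $Q_y(3N)$: the unit flows along paths with at most one turn, and the sums of two oriented edges. There are at most $CN^4$ such flows. By (\ref{B}) and (\ref{markov}), for large $r$,
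\begin{equation}\label{bad}
\Pr(y\text{ is not calm})\le\Theta e^{-m}.
\end{equation}

Suppose that $y$ is calm. Since $\nabla(k*E)=O(B/r)$, equation (\ref{Pi}) shows that $F$ is a gradient on $Q_y(3N+1)$ up to $o(1)$. After correcting by the solution of a Dirichlet problem, which is also $o(1)$, we get a potential $u$ with
\[
F=\nabla u+o(1),\qquad \Delta u=2\pi(n-f)\qquad\text{on }Q_y(3N).
\]
By (\ref{path}), all $x,z$ in this box satisfy
\begin{equation}\label{stable}
u(z)-u(x)-2\pi a(z-x)\le b,\qquad b=\frac{m+1}{2\pi\beta}.
\end{equation}
Up to $o(1)$, the change in log-weight when a unit charge moves from $y$ to $z$ is
\[
H(z)=2\pi\beta\,[u(z)-u(y)-2\pi a(z-y)] .
\]
The first lemma says that this function varies slowly and smoothly on the scale of the grid.

\begin{lemma}\label{calm}
If $y$ is calm, then $n_z\in\{0,1\}$ on $Q_y(N)$. If also $n_y=1$, then
\begin{equation}\label{analytic}
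|\nabla^jH|\le m\,(\lambda j/m)^j\quad\text{on }Q_y(\rho/2),\qquad 1\le j\le2m .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Fields at a charge.} By (\ref{stable}), $|\nabla u|\le\frac\pi2+b$ on every edge. Both $b$ and $b'=3b+2\pi f$ are small. At an interior site with $n_z\ge1$ the four outflows of $\nabla u$ sum to $2\pi(n_z-f)$. Hence $n_z=1$, and each outflow is at least $\frac\pi2-b'$. Likewise, at a site with $n_x\le-1$ each inflow is at least $\frac\pi2-b'$.

\emph{Absence of antivortices.} Suppose that $n_x\le-1$ for some $x\in Q_y(N)$. Assume first that a neighbour $z$ of $x$ holds a vortex. Take a unit vector $e\perp x-z$, and let $J_1$ and $J_2$ be the edges $z\to z+e$ and $x+e\to x$. By (\ref{path}), $h_{J_i}\ge-2\pi\beta b'-o(1)$. By (\ref{Pi2}),
\[
(J_1,\Pi^2J_2)=2a(1,0)-2a(1,1)+o(1)=\tfrac12-\tfrac2\pi+o(1).
\]
Therefore
\[
h_{J_1+J_2}=h_{J_1}+h_{J_2}-4\pi^2\beta(J_1,\Pi^2J_2)\ge\beta(5-4\pi b')>m,
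\]
which contradicts calmness.

Assume instead that no neighbour of $x$ holds a vortex. Put $w(z)=u(x)-u(z)-2\pi a(z-x)$. Then $w(x)=0$, and $w\le b$ by (\ref{stable}). Also $\Delta w=2\pi(f-n-\delta_x)\ge2\pi f$ wherever $n\le0$. If $z'\in Q_x(N)$ is adjacent to a vortex $z$, the edge $zz'$ does not touch $x$, so
\[
w(z')\le b-(\tfrac\pi2-b')+2\pi a_*<0 .
\]
Start a simple random walk at $x$, and stop it when it is adjacent to a vortex or reaches $|z-x|_\infty=N$. Along this walk, $w(z)-\frac\pi2f|z-x|^2$ is a bounded submartingale starting from $0$. Its final value is negative in the first case, and at most $b-\frac\pi2<0$ in the second. This is again a contradiction.

\emph{Isolation.} Now let $n_y=1$ and put $\tilde H(z)=H(z)+\pi^2\beta f|z-y|^2$. On $Q_y(4\rho)$, equations (\ref{scales}) and (\ref{stable}) give
\[
\tilde H(y)=0,\qquad \tilde H\le3m,\qquad \Delta\tilde H=4\pi^2\beta(n-\delta_y)\ge0 .
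\]
Let ${\cal G}$ be the Dirichlet Green function of this box. For $z\in Q_y(2\rho)$,
\[
{\cal G}(y,z)\ge\min_{|z'|_\infty=4\rho}a(z')-a(z-y)\ge\tfrac1{20},
\]
because $\rho$ is large and $\frac1{2\pi}\log\sqrt2>\frac1{20}$. If there were a second vortex in $Q_y(2\rho)$, Green's formula would give $0=\tilde H(y)\le3m-4\pi^2\beta/20<0$. So $\tilde H$ is harmonic on $Q_y(2\rho)$.

\emph{Smoothness.} Harnack's inequality for $3m-\tilde H$ gives $|\tilde H|\le Cm$ on $Q_y(\rho)$. Apply the gradient estimate $j$ times, shrinking the box by $\lfloor\rho/2j\rfloor$ each time. This gives $|\nabla^j\tilde H|\le m(Cj/\rho)^j$ on $Q_y(\rho/2)$. By (\ref{scales}) the quadratic $\tilde H-H$ obeys a bound of the same form. Hence $|\nabla^jH|\le m(C_1j/\rho)^j$ with $C_1$ absolute, which is (\ref{analytic}).
\end{proof}

\subsection{A chain rule on the grid}

To imitate a derivative we use the central difference of order $2m$. Its coefficients are
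\[
c_s=\frac{(-1)^{s-1}(m!)^2}{s\,(m-s)!\,(m+s)!},\qquad1\le|s|\le m .
\]
They satisfy $c_{-s}=-c_s$ and $|sc_s|\le1$. By Lagrange interpolation, $\sum_sc_sP(s)=P'(0)$ for every polynomial $P$ of degree at most $2m$.

\begin{lemma}\label{chain}
Let $\eta$ be a function on $\{-m,\dots,m\}$ with $\eta(0)=0$ and $|\nabla^j\eta|\le m(2\lambda j/m)^j$ for $1\le j\le2m$. Then
\[
\Big|\sum_sc_se^{\eta(s)}-\sum_sc_s\eta(s)\Big|\le e^{-m}.
\]
\end{lemma}

\begin{proof}
The interpolating polynomial is $P(z)=\sum_{j=0}^{2m}\binom{z+m}{j}\nabla^j\eta(-m)$. On the complex circle $|z|=4m$ we have $|\binom{z+m}j|\le(5m)^j/j!\le(5em/j)^j$. For $\lambda\le1/100$ it follows that
\[
|P(z)|\le2\lambda m+m\sum_{j\ge1}(10e\lambda)^j\le m .
\]
Since $P(0)=0$, the residue theorem gives
\[
P'(0)-\sum_sc_se^{P(s)}=\frac1{2\pi i}\oint_{|z|=4m}\frac{e^{P(z)}\,dz}{z^2\prod_{s=1}^m(1-z^2/s^2)} .
\]
Each factor in the product has modulus at least $15$, so the right side has modulus at most $(e/15)^m\le e^{-m}$. Finally, $P'(0)=\sum_sc_s\eta(s)$.
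\end{proof}

Write $\partial_\mu\phi(x)=\sum_sc_s\phi(x+se_\mu)$ for $\mu=1,2$. Let $J_{x\mu s}$ be the straight unit flow from $x$ to $x+se_\mu$, with move $\tau_{x\mu s}$ and log-weight $h_{x\mu s}$. For a vector field $v$ on the sites, put
\[
d_{x\mu}=\sum_sc_sJ_{x\mu s},\qquad \Gamma v=\sum_{x,\mu}v_\mu(x)\,d_{x\mu}.
\]
The edge field $d_{x\mu}$ is symmetric about $x$ and has total mass $\sum_ssc_s=1$. Directly from the definitions,
\begin{equation}\label{Gamma}
\Gamma^*\nabla=\partial,\qquad \dv\Gamma v=\partial\cdot v,\qquad\|\Gamma\|\le2m .
\end{equation}

\subsection{The update operator}

We move only those vortices that sit in a weak field. Let $\omega$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-3,3]$ and to $0$ outside $(-4,4)$. Define
\[
U_x=2\pi\beta\,[F-2\pi\nabla a(\cdot-x)],\qquad
\kappa_x=\prod_{e\subset Q_x(m+1)}\omega\big(U_x(e)/\lambda\big).
\]
We have $\dv U_x=4\pi^2\beta(n-f-\delta_x)$ with $n$ an integer, and $h_{x\mu s}=(U_x,J_{x\mu s})+o(1)$ by (\ref{path}). Therefore
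\begin{equation}\label{support}
\kappa_x\ne0\quad\Longrightarrow\quad n=\delta_x\text{ on }Q_x(m)\quad\text{and}\quad|h_{x\mu s}|\le4\lambda m+1 .
\end{equation}
If $x$ is calm and $n_x=1$, then $U_x=\nabla H+o(1)$ near $x$. So Lemma \ref{calm} gives $\kappa_x=n_x$ at every calm site.

Fix a deterministic velocity field $v$ such that
\begin{equation}\label{v}
\operatorname{supp}v\subset Q_0(6r),\qquad v=O(r^{-1}),\qquad\nabla v=O(r^{-2}).
\end{equation}
The operator that transports the vortices along $v$ is
\begin{equation}
DG=\sum_{x,\mu,s}v_\mu(x)\,c_s\,\kappa_x\,(G\circ\tau_{x\mu s}-G).
\end{equation}
Its coefficients have both signs, so it does not define a Monte Carlo dynamics. We need only its adjoint. The terms $-G$ cancel because $\sum_sc_s=0$. In the other terms we apply (\ref{shift}), put $y=x+se_\mu$ and reverse the sign of $s$. This gives the exact identity
\begin{equation}\label{ward}
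\av{DG}=\av{GS},\qquad S=\sum_yS_y,\qquad
S_y=-\sum_{\mu,s}c_s\,v_\mu(y+se_\mu)\,(\kappa_{y+se_\mu}\circ\tau_{y\mu s})\,e^{h_{y\mu s}} .
\end{equation}

For a true flow, $S_y$ would be linear in the force on the vortex. We therefore compare it with
\[
S_y^0=-2\pi\beta\,n_y\,v(y)\cdot\Gamma^*F(y),
\]
and call $\sigma_y=S_y-S_y^0$ the lattice error. Since $n=f+\dv F/2\pi$, we may regard $\sigma_y$ as a smooth function of the values of $F$ in $Q_y(2m+1)$. Put $V_y=\max_{Q_y(m)}|v|$.

By (\ref{support}), each exponential in $S_y$ is at most $e^{4\lambda m+1}$ on the support of its cutoff. Each derivative with respect to $F$ costs at most a factor $C\beta m^2/\lambda$. The term $S_y^0$ is a polynomial of degree two in $F$. Measuring increments of $F$ in the maximum norm, we obtain
\begin{equation}\label{derivs}
|\sigma_y|\le\Theta V_y|F|_y^2,\qquad|\sigma_y'|\le\Theta V_y|F|_y,\qquad|\sigma_y''|\le\Theta V_y .
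\end{equation}
For $t\in\mathbb R^2$, write $F+t$ for $F$ plus the constant field $t$. Let $\gamma_y$ be the gradient of $t\mapsto\sigma_y(F+t)$ at $t=0$.

\begin{lemma}\label{error}
$\av{|\sigma_y|}+\av{|\gamma_y|^2}^{1/2}\le\Theta V_ye^{-m/4}+o(1/r)$.
\end{lemma}

\begin{proof}
We first show that, if $y$ is calm and $2\pi\beta|t|_\infty\le\lambda$, then
\begin{equation}\label{small}
|\sigma_y(F+t)|\le2V_ye^{-m}+o(1/r).
\end{equation}
Adding $t$ does not change $n$. If $n_y=0$, the move $\tau_{y\mu s}$ leaves an antivortex at $y$. All the cutoffs in $S_y$ then vanish by (\ref{support}), and $S_y=S_y^0=0$.

If $n_y=1$, equation (\ref{Pi2}) gives $U_{y+se_\mu}\circ\tau_{y\mu s}=U_y+o(1)$ on $Q_y(2m+1)$. After adding $t$, this is at most $2\lambda+o(1)$ in modulus, so all the cutoffs equal $1$. Put $\eta_\mu(s)=H(y+se_\mu)+2\pi\beta t_\mu s$. By (\ref{path}) and (\ref{v}),
\[
S_y=-\sum_\mu v_\mu(y)\sum_sc_se^{\eta_\mu(s)}+o(1/r),\qquad
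S_y^0=-\sum_\mu v_\mu(y)\sum_sc_s\eta_\mu(s)+o(1/r).
\]
The second formula uses the fact that $a$ is even and $c_s$ is odd. Lemmas \ref{calm} and \ref{chain} now give (\ref{small}).

Taylor's formula with $t=e^{-m/2}e_\mu$, together with (\ref{derivs}) and (\ref{small}), gives $|\gamma_y|\le\Theta V_ye^{-m/2}+o(1/r)$ when $y$ is calm. When $y$ is not calm we use (\ref{derivs}), and bound the expectations by Cauchy--Schwarz with (\ref{moments}) and (\ref{bad}).
\end{proof}

\subsection{Summing the errors}

Let $D^0$ denote differentiation with respect to $E$ in the direction $\zeta=2\pi f\,\Pi\Gamma v$. This compensates for the mean field produced by moving vortices of density $f$. Define
\begin{equation}\label{Y}
Y=S+\beta(E,\zeta)=S+2\pi\beta f\,(F,\Gamma v).
\end{equation}
The next lemma is the main estimate.

\begin{lemma}\label{main}
For every $v$ satisfying (\ref{v}),
\[
\av{|DY|}+\av{|D^0Y|}\le\Theta e^{-m/16}\|v\|^2+o(1).
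\]
\end{lemma}

\begin{proof}
Since $\sum_yS_y^0=-2\pi\beta(F,\Gamma(nv))$, we can write
\[
Y=\Phi(F,F)+\sum_y\sigma_y,\qquad \Phi(F,F')=-\beta\,\big(F,\Gamma(v\dv F')\big).
\]
We treat the two terms separately. The move $\tau_{x\mu s}$ changes $F$ by $\delta F=-2\pi\Pi^2J_{x\mu s}$.

\emph{The quadratic term.} This term is controlled by the cancellation of action and reaction. Let $x'=x+se_\mu$, so that $\dv\delta F=-2\pi(\delta_x-\delta_{x'})$. Because $\partial g$ is odd, (\ref{Pi2}) shows that $\Gamma^*\delta F$ equals $-2\pi\partial g(x'-x)+O(r^{-2})$ at both $x$ and $x'$. Since $v(x)-v(x')=O(r^{-2})$, we get
\begin{equation}\label{self}
\Phi(\delta F,\delta F)=O(r^{-2}).
\end{equation}

The terms linear in $\delta F$, summed over $s$, involve
\[
R_\mu(x)=\Phi(\Pi^2d_{x\mu},F)+\Phi(F,\Pi^2d_{x\mu}).
\]
By (\ref{Gamma}), the two summands are $-\beta\,[\Gamma^*\Pi^2\Gamma(v\dv E)]_\mu(x)$ and $\beta\,\partial_\mu(v\cdot\Gamma^*F)(x)$. Inserting (\ref{Pi}) and (\ref{Pi2}) gives
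\begin{equation}\label{R}
\frac{R_\mu}{\beta}=-\partial_\mu\sum_z{\cal K}(\cdot,z)\dv E(z)
-\big[\Gamma^*L*\Gamma(v\dv E)\big]_\mu+\partial_\mu\big(v\cdot\Gamma^*(k*E)\big),
\end{equation}
where
\[
{\cal K}(x,z)=\partial g(x-z)\cdot[v(z)-v(x)].
\]
The mixed difference $\nabla_x\nabla_z{\cal K}$ is $O(r^{-2}(1+|x-z|)^{-2})$, and it vanishes for $|x-z|>2r$. Summation by parts in $z$ therefore bounds the first term of (\ref{R}) by $O(Br^{-2}\log r)$. The second term is $O(Br^{-2})$, by summation by parts and (\ref{Pi2}). The third is $O(Br^{-2})$ directly.

There are $O(r^2)$ sites $x$, each with $v(x)=O(r^{-1})$. Together with (\ref{self}) this gives
\[
D\Phi(F,F)=-2\pi\sum_x\kappa_x\,v\cdot R+O(1/r)=O\Big(\frac{B\log r}r\Big),\qquad
D^0\Phi(F,F)=2\pi f\sum_xv\cdot R=O\Big(\frac{B\log r}r\Big).
\]
Both are $o(1)$ in mean, by (\ref{B}).

\emph{The lattice errors.} Write $\delta F(y)\in\mathbb R^2$ for the values of $\delta F$ on the two edges $y\to y+e_\mu$, and split
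\begin{equation}\label{split}
\sigma_y(F+\delta F)-\sigma_y(F)=\gamma_y\cdot\delta F(y)+{\cal R}_{y;x\mu s}.
\end{equation}
The first part contributes $\sum_y\gamma_y\cdot Z(y)$ to $D\sum_y\sigma_y$, where
\begin{equation}\label{Z}
Z=-2\pi\Pi^2\Gamma(\kappa v),\qquad\|Z\|\le Cm\|v\| .
\end{equation}
We have $\|V\|\le(2m+1)\|v\|$. By Cauchy--Schwarz and Lemma \ref{error}, the mean modulus of this contribution is at most $\Theta e^{-m/4}\|v\|^2+o(1)$.

For the remainders put $\ell=e^{m/16}$. Suppose first that $|x-y|\le\ell$. Then $|\delta F|\le Cm$, and (\ref{shift}) and (\ref{support}) give
\[
\av{\kappa_x|\sigma_y\circ\tau_{x\mu s}|}\le e^{4\lambda m+1}\av{|\sigma_y|}.
\]
Estimating the terms of (\ref{split}) one at a time by Lemma \ref{error}, we find
\[
\av{\kappa_x|{\cal R}_{y;x\mu s}|}\le\Theta V_ye^{-m/4}+o(1/r).
\]

Suppose next that $|x-y|>\ell$. On $Q_y(2m+1)$ the kernel bounds for $\Pi^2$ give
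\[
|\delta F|\le Cm|x-y|^{-2},\qquad|\delta F-\delta F(y)|\le Cm^2|x-y|^{-3}.
\]
Taylor's formula with (\ref{derivs}) and (\ref{moments}) then gives $\av{|{\cal R}_{y;x\mu s}|}\le\Theta V_y|x-y|^{-3}$.

We multiply these bounds by $|c_sv_\mu(x)|$ and sum. By Young's inequality, all the remainders together contribute at most
\[
\Theta\,(\ell^2e^{-m/4}+\ell^{-1})\,\|v\|\,\|V\|+o(1)\le\Theta e^{-m/16}\|v\|^2+o(1).
\]

Finally, $D^0$ changes $F$ at the rate $Z^0=2\pi f\,\Pi^2\Gamma v$. This field has $\|Z^0\|\le Cm\|v\|$ and $\nabla Z^0=O(r^{-2}\log r)$. Hence
\[
D^0\sigma_y=\gamma_y\cdot Z^0(y)+O(|F|_y\,r^{-3}\log r).
\]
The first term is summed as after (\ref{Z}), and the second sums to $o(1)$ in mean.
\end{proof}

\section{Applications}

We now make two choices of $v$. A circulating flow gives part (a) of the theorem, and a compressive flow gives part (b).

\subsection{Decay of phase correlations}

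Let $\psi(x)=\psi_0(x/r)$, where $\psi_0$ is a fixed smooth function equal to $1$ on $[-4,4]^2$ and to $0$ outside $(-5,5)^2$. Take
\[
v=\frac1{2\pi f}\,(\partial_2\psi,-\partial_1\psi).
\]
This satisfies (\ref{v}), with $\|v\|^2\le Cf^{-2}$ for large $r$. Since $\partial\cdot v=0$, equation (\ref{Gamma}) gives $\dv\zeta=0$. On the spin lattice, $\zeta$ is therefore the gradient of a real function $\Psi$ supported in $\Lambda_{10r}$. Differentiating (\ref{shift}) along $(\Psi,\zeta)$ gives $\av{D^0G}=\beta\av{G\,(E,\zeta)}$, where $D^0$ now also rotates the angles at the rate $\Psi$. Adding (\ref{ward}), we obtain
\begin{equation}\label{ward2}
\av{(D+D^0)G}=\av{GY}.
\end{equation}
The choice $G=Y$ is allowed, since $Y$ and its derivatives grow at most quadratically in $E$. For large $r$, Lemma \ref{main} then gives
\begin{equation}\label{Y2}
\av{Y^2}\le e^{-m/20}.
\end{equation}

The field $\zeta$ vanishes on $Q_0(2r)$, so $\Psi$ is constant there. Up to sign, this constant is the flux $\sum_{x_1\ge0}\zeta_2(x_1,0)$ across a ray. By (\ref{Pi}), the difference $\zeta-2\pi f\Gamma v$ is $\curl^*$ of a finitely supported function which vanishes near the origin, so it has no flux. For $|x_2|\le m+1$, telescoping gives
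\[
\sum_{x_1\ge0}2\pi fv_2(x)=-\sum_sc_s\sum_{x_1\ge0}[\psi(x+se_1)-\psi(x)]=\sum_ssc_s=1 .
\]
Since $d_{x2}$ has total mass $1$, the flux of $2\pi f\Gamma v$ is also $1$. Thus $D^0$ rotates all the spins of $\Lambda_{2r}$ rigidly, at rate $\pm1$.

Let $W$ be the conditional expectation of $e^{i\theta_o}$ given the spins outside $\Lambda_r$. It depends only on the spins adjacent to $\Lambda_r$, and $|W|\le M(r)$. Rotational symmetry gives $D^0W=\pm iW$. A hop starting in the support of $v$ changes only spins within distance $r+m+3$ of its starting point, so $DW=0$. In the volume $\Lambda_{10r}$, equations (\ref{ward2}) and (\ref{Y2}) now give
\[
|\av{e^{i\theta_o}}|=|\av W|=|\av{WY}|\le e^{-m/40}M(r).
\]
Hence $M(10r)\le e^{-m/40}M(r)$ for all sufficiently large $r$. We iterate this inequality and use the monotonicity of $M$. Since $40\log10<100$, part (a) follows.

\subsection{The helicity modulus}

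Let $p(x)=r^{-1}(\operatorname{grad}\varphi)(x/r)$, and put
\[
v=\frac p{2\pi f},\qquad X=(F,\Gamma p),\qquad I=\int|\operatorname{grad}\varphi|^2 .
\]
Then $Y=S+\beta X$, and both $\|p\|^2$ and $\|\nabla\varphi_r\|^2$ tend to $I$. The symmetry and unit mass of $d_{x\mu}$ give $\Gamma p=\nabla\varphi_r+O(r^{-3})$. By (\ref{moments}), it follows that in mean square
\[
X=(F,\nabla\varphi_r)+o(1)=-2\pi\sum_x\varphi_r(x)q_x+o(1).
\]
We therefore need a lower bound on $\Var X$.

Since $X$ is linear in $F$ and $\Pi$ fixes gradients, (\ref{Z}) and (\ref{Gamma}) give
\[
DX=(Z,\Gamma p)=-\frac1f\sum_x\kappa_x|p(x)|^2+o(1).
\]
We have $\kappa_x=n_x$ at calm sites, so $\av{|\kappa_x-n_x|}\le\Theta e^{-m/2}$ by (\ref{moments}) and (\ref{bad}). Also
\[
\sum_x(n_x-f)|p(x)|^2=-\frac1{2\pi}\big(E,\nabla|p|^2\big)=O(B/r).
\]
Put $\epsilon=\Theta e^{-m/16}$. The identity (\ref{ward}) with $G=1$, $X$ and $Y$, together with Lemma \ref{main}, gives
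\[
\av S=0,\qquad|\av{SX}+I|\le\epsilon I+o(1),\qquad|\av{SY}|\le\epsilon I+o(1).
\]
Consequently $\av{S^2}=\av{SY}-\beta\av{SX}\le\beta I(1+2\epsilon)+o(1)$. By Cauchy--Schwarz,
\[
\beta\Var X\ge\frac{\beta\av{SX}^2}{\av{S^2}}\ge\frac{(1-\epsilon)^2}{1+2\epsilon}\,I-o(1)\ge(1-4\epsilon)I-o(1).
\]
Thus $\limsup_r\Upsilon_r(\varphi)\le4\epsilon\le e^{-m/20}$. This proves part (b) and completes the proof of the theorem.

\section{Conclusions}

We have shown that a weak uniform field destroys the phase coherence of the Villain model at a temperature which tends to zero with the field. The bound $T_c(f)\le C_0f\log(1/f)$ is within a logarithm of the law seen in simulations. It confirms, for this interaction, the view taken in \cite{FT,HW,BHS} that the low-temperature superconducting phase is an effect of the grid which disappears in the continuum limit. Since the estimates are uniform in the boundary conditions, they also exclude coherence in a frozen irregular arrangement of vortices.

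The result has limits. The constants are not optimized, and we make no claim at the values $f=1/30$ and $1/56$ used in simulations. The moves rely on the Gaussian form of the energy, so the cosine interaction is not covered. The upper limit in (\ref{window}) serves to make thermal vortex pairs rare; coherence is not expected to return at higher temperatures, but we have not proved this. One also expects exponential decay and an exactly vanishing helicity modulus, whereas we obtain a large power and an exponentially small bound. Finally, the argument does not decide whether the vortices form a floating solid or a liquid.

\end{document}
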